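# A modular convergence law for sparse random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolaitis and Kopparty proved a modular convergence law for first-order logic with the parity quantifier on $G(n,p)$ with constant $p$. They asked what happens in the Shelah–Spencer regime $p=n^{-\alpha}$, $\alpha$ irrational. We prove that the law holds for every irrational $\alpha>0$, and for counting modulo any prime power. The main step is a quantifier elimination theorem: with high probability, every formula equals a linear combination of rooted subgraph counts modulo a prime.

## 1. Introduction

The logic $\mathrm{FO}[\mathrm{Mod}_m]$ extends the first-order language of graphs by the quantifiers "the number of vertices $y$ satisfying $\psi$ is congruent to $j$ modulo $m$". We write *whp* for "with probability tending to 1".

### Previous results

Shelah and Spencer [SS] proved the first-order zero-one law for $G(n,n^{-\alpha})$ with $\alpha$ irrational. For rational $\alpha\in(0,1)$, first-order probabilities need not converge. For bounded quantifier depth, Zhukovskii [Z] proved the zero-one law on explicit intervals of exponents near 1.

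Kolaitis and Kopparty [KK, Theorem 2.1] proved the *modular convergence law*: for $q$ prime and $p$ constant, the probability of each $\mathrm{FO}[\mathrm{Mod}_q]$ sentence converges along every residue class of $n$ modulo $q$. They posed the problem of extending this law to the Shelah–Spencer regime.

The best previous progress that I know of is due to DeMarco, Kahn and Redlich [DKR]. They proved that unrooted connected subgraph counts are jointly equidistributed modulo $q$ above their appearance thresholds. They left the logical law open, noting that the quantifier elimination step "seems to require something new". Recently Benedikt and Zhukovskii [BZ] extended the Shelah–Spencer law to a real-valued logic with summation. All terms of that logic are concentrated, so their result does not cover parity.

### New results

**Theorem 1.** *Let $m$ be a prime power and $\varphi$ a sentence of $\mathrm{FO}[\mathrm{Mod}_m]$. Let $\alpha>0$ be irrational, or let $\alpha=0$. There are $\lambda_0,\dots,\lambda_{m-1}\in\mathbb Z[1/m]$ such that, for every $p=n^{-\alpha+o(1)}$ with $p\le 1/2$,*
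$$
\lim_{n\to\infty,\ n\equiv r\ (\mathrm{mod}\ m)}\Pr[G(n,p)\models\varphi]=\lambda_r\qquad(0\le r<m).\tag{1}
$$

For prime $m$, this settles the problem of Kolaitis and Kopparty.

We prove a stronger statement. Call a formula *unmixed* if its moduli are prime powers and, whenever one modular quantifier lies in the scope of another, their moduli are powers of the same prime. Ordinary quantifiers are unrestricted. By the Chinese remainder theorem, a formula with arbitrary moduli and no nested modular quantifiers is equivalent to an unmixed one. Put
$$
I(\alpha,\varepsilon)=\begin{cases}(\alpha-\varepsilon,\alpha+\varepsilon)&\alpha>0\text{ irrational},\\ (\alpha-\varepsilon,\alpha)&\alpha>0\text{ rational},\\ [0,\varepsilon)&\alpha=0.\end{cases}
$$
Call $p$ *$(\alpha,\varepsilon)$-admissible* if $p\le1/2$ and $p=n^{-\beta+o(1)}$ for some fixed $\beta\in I(\alpha,\varepsilon)$. When $\alpha>0$ we always take $\varepsilon<\alpha$.

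**Theorem 2.** *Let $m\ge2$, and let $\varphi$ be an unmixed sentence whose moduli divide $m$. For every real $\alpha\ge0$ there are $\varepsilon>0$ and $\lambda_0,\dots,\lambda_{m-1}\in\mathbb Z[1/m]$ such that (1) holds for all $(\alpha,\varepsilon)$-admissible $p$.*

Theorem 2 contains Theorem 1. It also shows that the exponents at which a given unmixed sentence violates the law form a set of rationals with no bounded, infinite, strictly increasing sequence. In particular, each such sentence obeys the law on a whole interval $(1-\varepsilon,1)$.

**Theorem 3 (quantifier elimination).** *Let $m$ be a power of a prime $q$, let $\varphi(x_1,\dots,x_k)\in\mathrm{FO}[\mathrm{Mod}_m]$, and fix $\alpha\ge0$ and a residue $r$. There are $\varepsilon>0$ and a fixed $\mathbb F_q$-linear combination $f$ of rooted subgraph counts with the following property. For $(\alpha,\varepsilon)$-admissible $p$ and $n\equiv r\pmod m$, whp the truth value of $\varphi(a)$ in $G=G(n,p)$ equals $f(G,a)$ for every $k$-tuple $a$ of distinct vertices.*

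### Method

We start from the Ehrenfeucht game strategy of [Z], which goes back to [SS]. The chosen vertices are enclosed in a set that has no short dense extension. This set has bounded size, because each dense extension increases the density. New moves are answered by safe extensions that create no new dense extension.

We add two ingredients. First, safe extensions can be found with arbitrarily prescribed residues of their rooted subgraph counts (Proposition 7). Second, because dense extensions are bounded in number, their existence with prescribed residues is detected by a polynomial of bounded degree (Lemma 10). The character sum estimate uses ideas from [BNS], [KK] and [DKR]. The proofs are self-contained apart from textbook facts.

## 2. Closed sets

Fix $\alpha\ge0$ throughout. Tuples have distinct entries and are identified with their underlying sets when convenient. Concatenation is written $ab$.

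For vertex sets in a graph, let $e(X)$ be the number of edges inside $X$, and put
$$
\delta(X)=|X|-\alpha e(X),\qquad \delta(S/X)=\delta(S\cup X)-\delta(X).
$$
If $X\subseteq Y$ and $S\cap Y=\emptyset$, then
$$
\delta(S/Y)\le\delta(S/X).\tag{2}
$$
Consequently, for $X\subseteq Y$ and any $S$,
$$
\delta(S/X)\ge\delta(S\cap Y/X)+\delta(S\setminus Y/Y).\tag{3}
$$

For $X\subseteq Y$ we use the following terms.

- $Y$ is *safe over* $X$ if $\delta(Z)\ge\delta(X)$ whenever $X\subseteq Z\subseteq Y$.
- $Y$ is *rigid over* $X$ if $\delta(Y)<\delta(Z)$ whenever $X\subseteq Z\subsetneq Y$.
- $X$ is *$t$-closed* if $\delta(S/X)\ge0$ for every vertex set $S$ with $|S|\le t$.

A graph is *$L$-sparse* if its empty vertex set is $L$-closed. Adding edges preserves rigidity. If $Y$ is rigid over $X$, every vertex of $Y\setminus X$ has a neighbour in $Y$.

**Lemma 4.**

(a) *If $Y$ is $t$-closed and safe over $X$, then $X$ is $t$-closed.*

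(b) *There is $\Lambda=\Lambda(k,t)$ such that, in a $\Lambda$-sparse graph, every set of at most $k$ vertices lies in a $t$-closed set of at most $\Lambda$ vertices.*

(c) *If $C\supseteq X$ is $t$-closed, $Y$ is rigid over $X$, and $|Y\setminus X|\le t$, then $Y\subseteq C$.*

*Proof.* Part (a) follows from (3).

For (b), assume $\alpha,t>0$, since otherwise all sets are $t$-closed. Let $\kappa$ be the least positive number of the form $\alpha e-v$ with integers $e\ge0$ and $1\le v\le t$. While the current set $X$ is not $t$-closed, add a set $S$ with $|S|\le t$ and $\delta(S/X)<0$. Each step lowers $\delta$ by at least $\kappa$. After $s=\lfloor k/\kappa\rfloor+1$ steps we would have a set of at most $k+st$ vertices with negative $\delta$. So $\Lambda=k+st$ works.

For (c), if $Y\not\subseteq C$, then $\delta(Y\setminus C/C)\le\delta(Y)-\delta(Y\cap C)<0$, a contradiction. ∎

## 3. Rooted subgraph counts

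A *$k$-pattern* $F$ is a finite graph with $k$ distinct ordered roots and no isolated non-root, taken up to root-preserving isomorphism. Let $v(F)$ be its number of non-roots.

An edge set $E\subseteq E(G)$ and a $k$-tuple $a$ determine a pattern $[E,a]$. Its edges are $E$, its roots are $a$, and its other vertices are the remaining endpoints of $E$. We call $E$ a *copy* of $[E,a]$ at $a$. The *rooted subgraph count* $N_F(G,a)$ is the number of copies of $F$ at $a$. The edgeless pattern has count 1.

For $Q\ge2$, write $(G,a)\equiv_{t,Q}(G',a')$ if
$$
N_F(G,a)\equiv N_F(G',a')\pmod Q\qquad\text{whenever }v(F)\le t.
$$
For each tuple length this relation has finitely many classes. It implies that $a$ and $a'$ induce the same labelled graph.

If $a$ is a subtuple of $c$, in any order, then $[E,c]$ determines $[E,a]$. Hence
$$
N_F(G,a)=\sum_H N_H(G,c),\tag{4}
$$
where $H$ ranges over the patterns that yield $F$ in this way. All of them satisfy $v(H)\le v(F)$. Thus $\equiv_{t,Q}$ passes to corresponding subtuples.

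Classifying pairs of copies by their union gives the standard identity
$$
N_FN_{F'}=\sum_Hc_HN_H.\tag{5}
$$
Here $c_H$ is the number of ways to write $E(H)$ as the union of a copy of $F$ and a copy of $F'$. In the same way, $\binom{N_F}{s}$ is an integer combination of counts $N_H$ with $v(H)\le s\,v(F)$.

Let $Q$ be a power of a prime $q$. By Lucas's theorem, nonnegative integers $M,M'$ are congruent modulo $Q$ if and only if $\binom Ms\equiv\binom{M'}s\pmod q$ for all $s<Q$. Therefore
$$
(G,a)\equiv_{Qt,q}(G',a')\quad\Longrightarrow\quad(G,a)\equiv_{t,Q}(G',a').\tag{6}
$$

For a fixed prime $q$, a *statistic* is a finite $\mathbb F_q$-linear combination of counts with the same number of roots. Every function $\mathbb F_q^j\to\mathbb F_q$ is a polynomial. So by (5), any $\mathbb F_q$-valued function of finitely many statistics is a statistic. The statistics are thus exactly the $\mathbb F_q$-valued functions that are constant on $\equiv_{t,q}$-classes for some $t$.

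For a statistic $f$ with $k+l$ roots, define
$$
\sigma_sf(G,a)=\sum_{\mathcal B}\prod_{b\in\mathcal B}f(G,ab),
$$
where $\mathcal B$ ranges over the $s$-element sets of $l$-tuples disjoint from $a$. If $f(G,ab)$ equals 1 for exactly $M$ tuples $b$ and equals 0 for the rest, then $\sigma_sf(G,a)=\binom Ms\bmod q$.

**Lemma 5.**

(a) *If none of the last $l$ roots is isolated in any pattern occurring in $f$, then $\sigma_sf$ is a statistic.*

(b) *Let $l=1$, let $m$ be a power of $q$, and let $s<m$. For each $r$, the function $\sigma_sf$ agrees with a statistic on all graphs of order $n\equiv r\pmod m$.*

*Proof.* Write $f(G,ab)=\sum_{E\subseteq E(G)}w([E,ab])$, with $w$ finitely supported. Then $\sigma_sf(G,a)=\sum_{E\subseteq E(G)}w^*(E)$, where
$$
w^*(E)=\sum_{\mathcal B}\ \sum_{(E_b)_{b\in\mathcal B}:\ \bigcup E_b=E}\ \prod_{b\in\mathcal B}w([E_b,ab]).
$$
This vanishes when $|E|$ exceeds a constant. It suffices to show that it depends only on $[E,a]$.

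In (a), a nonzero term requires every entry of every $b\in\mathcal B$ to be an endpoint of $E$. So $w^*(E)$ is computed inside $[E,a]$.

In (b), put $v=v([E,a])$. The inner sum depends on the members of $\mathcal B$ that are not endpoints of $E$ only through their number $j$. Hence
$$
w^*(E)=\sum_{j\le s}\binom{n-k-v}{j}u_j([E,a])
$$
for functions $u_j$ independent of $n$. Since $j<m$, these binomial coefficients modulo $q$ depend only on $r,k,v,j$. ∎

A pattern is *primitive* if it has no edge between roots and its non-roots induce a nonempty connected graph. When the roots are divided into the first $k$ and the last $l$, a pattern is *new* if some edge meets one of the last $l$ roots. A pattern is *safe* if it is safe over its roots. Directly from the definitions,
$$
a\text{ is }t\text{-closed},\quad F\text{ is not safe},\quad v(F)\le t\quad\Longrightarrow\quad N_F(G,a)=0.\tag{7}
$$

**Lemma 6.** *Given $k,l,t,Q$, every sufficiently large power $Q^*$ of $Q$ has the following properties.*

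(a) *Let $ab$ and $a'b'$ induce the same labelled graph, with $|a|=k$ and $|b|=l$. Suppose that $(G,a)\equiv_{t,Q^*}(G',a')$, and that $N_F(G,ab)\equiv N_F(G',a'b')\pmod{Q^*}$ for all new primitive $F$ with $v(F)\le t$. Then $(G,ab)\equiv_{t,Q}(G',a'b')$.*

(b) *If $N_F(G)\equiv N_F(G')\pmod{Q^*}$ for all primitive $0$-patterns with $v(F)\le t$, then $G\equiv_{t,Q}G'$.*

*Proof.* For (a), fix the graph induced on $ab$. We claim that each $N_F(G,ab)$ with $v(F)\le t$ is a fixed polynomial, with rational coefficients, in the counts appearing in the hypotheses. We use induction on $v(F)$.

Edges of $F$ between roots either force the count to be zero or can be deleted without changing it. So assume there are none. If $v(F)=0$, the count is 1.

Suppose the non-roots have $h\ge2$ components, giving primitive patterns $F_1,\dots,F_h$. By (5),
$$
\prod_iN_{F_i}=c_FN_F+\sum_{v(H)<v(F)}c_HN_H,\qquad c_F\ge1.
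$$
Solve for $N_F$ and apply induction.

If $F$ is primitive and new, there is nothing to prove. If it is primitive and not new, delete its last $l$ roots, which are isolated, to obtain $F^-$. A copy of $F^-$ at $a$ that avoids $b$ is a copy of $F$ at $ab$. A copy that meets $b$ has fewer non-roots when viewed at $ab$. So (4) expresses $N_F(G,ab)$ as $N_{F^-}(G,a)$ minus counts covered by induction. This proves the claim.

Let $d_0$ be a common denominator of the finitely many polynomials obtained. The hypotheses give
$$
d_0\bigl(N_F(G,ab)-N_F(G',a'b')\bigr)\equiv0\pmod{Q^*}.
$$
If $Q^*=Q^j$ with $j\ge1+\log_2d_0$, the difference is divisible by $Q$.

Part (b) follows in the same way, using only the decomposition into components. ∎

## 4. Safe extensions with prescribed residues

Let $\mathcal F(k,l,t)$ be the set of new, primitive, safe $(k+l)$-patterns with at most $t$ non-roots.

**Definition.** A graph $G$ is *$L$-good* if it is $L$-sparse and has the following extension property. Take any

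- integers $k,t\ge0$, $l\ge1$ and $Q\ge2$ with $k+l,t,Q\le L$;
- graph $\Gamma$ on $\{1,\dots,k+l\}$ that is safe over $\{1,\dots,k\}$;
- $t$-closed $k$-tuple $a$ in $G$ inducing $\Gamma[\{1,\dots,k\}]$;
- vector $\rho\in\mathbb Z_Q^{\mathcal F(k,l,t)}$.

Then there is a tuple $b$ such that $ab$ induces $\Gamma$, is $t$-closed, and satisfies $N_F(G,ab)\equiv\rho_F\pmod Q$ for all $F\in\mathcal F(k,l,t)$.

**Proposition 7.** *For every $L$ there is $\varepsilon>0$ such that $G(n,p)$ is whp $L$-good for every $(\alpha,\varepsilon)$-admissible $p$.*

Choose $\varepsilon$ so that, for all $\beta\in I(\alpha,\varepsilon)$ and all integers $1\le v\le2L$ and $0\le e\le2L^2$,
$$
v-\alpha e\ge0\ \Rightarrow\ v-\beta e>0,\qquad v-\alpha e<0\ \Rightarrow\ v-\beta e<0.\tag{8}
$$
This is possible because $v=\alpha e$ can occur only for positive rational $\alpha$, and then $\beta<\alpha$. For the rest of this section, fix an admissible $p=n^{-\beta+o(1)}$ and let $G=G(n,p)$. Write $\delta_\beta$ for $\delta$ with $\beta$ in place of $\alpha$.

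### 4.1. An overlap bound

Let $D$ be a graph on at most $2L$ vertices with root tuple $A$. A *placement* at $a$ is an injection $\psi:V(D)\to[n]$ sending $A$ to $a$. Let $E_\psi$ be the image of the edges not contained in $A$. The placement is *present* if $E_\psi\subseteq E(G)$.

For a sequence $\psi_1,\dots,\psi_s$ of placements at $a$, let $C_j$ be the set of vertices that $\psi_j$ maps into $a$ or into an earlier image. Given $C_j$ and the earlier placements, there are $O(n^{|V(D)\setminus C_j|})$ choices for $\psi_j$. Each adds at least $e(D)-e(C_j)$ new edges. So for fixed $s$, the sum over sequences with prescribed $C_1,\dots,C_s$ satisfies
$$
\sum p^{|E_{\psi_1}\cup\dots\cup E_{\psi_s}|}\le n^{\sum_j\delta_\beta(D/C_j)+o(1)}.\tag{9}
$$
If $D$ is safe over $A$, then (8) gives a constant $\gamma>0$ with
$$
\delta_\beta(D/C)\le\delta_\beta(D/A)-\gamma\qquad(A\subsetneq C\subseteq V(D)).\tag{10}
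$$

### 4.2. A character sum

Put $\zeta=\exp(2\pi i/Q)$.

**Lemma 8.** *Let $x$ be a tuple of length at most $L$, contained in a vertex set $W$ of bounded size. Let $P=\sum_Fc_FN_F(G,x)$ be a nonempty sum over distinct primitive safe patterns with $v(F)\le L$, with integer coefficients $c_F\not\equiv0\pmod Q$. Let $d$ be the largest number of edges of these patterns.*

*Let $R$ be an integer polynomial in the edge indicators, each of whose monomials has degree at most $d$ and contains an edge meeting $W\setminus x$. Let $U$ be a function of $G[W]$ with $|U|\le1$. Then, uniformly in $x,W,R,U$,*
$$
\bigl|\mathbb E[U\zeta^{P+R}]\bigr|\le\exp(-\Omega(\log^2n)).
$$

*Proof.* As in [DKR], generate $G$ by sampling $G^+=G(n,2p)$ and keeping each edge on a fair coin toss. Choose a pattern $F_0$ in the sum with $d$ edges.

Take $g=\lceil\log^2n\rceil$ disjoint blocks in $[n]\setminus W$, each of size $\lfloor(n-|W|)/g\rfloor$. For one block, count the placements of $F_0$ at $x$ that are present in $G^+$ and have all non-roots in the block. The mean is $n^{\Delta_0+o(1)}$, where $\Delta_0=\delta_\beta(F_0/\text{roots})$. Placements with disjoint non-root images are independent. So by (9) and (10), applied with $2p$, the variance is at most $n^{2\Delta_0-\gamma+o(1)}$. For large $n$, each block therefore supports a copy with probability at least $1/2$. These events are independent.

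Let $h$ be the number of blocks that support a copy. Choose one copy for each, as a function of $G^+$, and call them $E_1,\dots,E_h$. They are edge-disjoint. Condition on $G^+$ and on all coins except the coins $z_{j,1},\dots,z_{j,d}\in\{0,1\}$ of the edges of each $E_j$.

Now $U$ is constant. The polynomial $R$ has degree less than $d$ in the remaining variables, because no $E_j$ meets $W\setminus x$.

Consider a copy at $x$ of a primitive pattern contained in $\bigcup_jE_j$. Its non-roots are connected, so they lie in one block. Each of its edges has a non-root endpoint, so the copy lies in a single $E_j$. If it has $d$ edges, it equals $E_j$. Hence
$$
P+R=c_{F_0}\sum_{j=1}^h\prod_{u=1}^dz_{j,u}+(\text{terms of degree less than }d).
$$

Following [BNS], apply Cauchy–Schwarz once for each of the $d$ groups of variables $(z_{j,u})_{j\le h}$. Each lower-degree monomial misses a group, and so cancels in the resulting alternating sum. With $z'$ an independent copy of $z$, we obtain
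$$
\bigl|\mathbb E_z\zeta^{P+R}\bigr|^{2^d}\le\mathbb E_{z,z'}\,\zeta^{c_{F_0}\sum_j\prod_u(z_{j,u}-z'_{j,u})}
=\Bigl(1-2^{-d}\bigl(1-\cos(2\pi c_{F_0}/Q)\bigr)\Bigr)^h.
$$
The conditional expectation thus has absolute value at most $\theta^h$, for a constant $\theta\in(0,1)$. Finally, $\mathbb E\theta^h\le((1+\theta)/2)^g$. ∎

### 4.3. Proof of Proposition 7

By (8) and the first moment method, $G$ is whp $L$-sparse. There are finitely many choices of $k,l,t,Q,\Gamma,\rho$, so fix one. Put
$$
A=\{1,\dots,k\},\qquad B=V(\Gamma),\qquad\Delta=\delta_\beta(B/A)>0,\qquad\mathcal F=\mathcal F(k,l,t).
$$

**Step 1: the residues are equidistributed among the extensions of every tuple.**

Fix any $k$-tuple $a$. For an $l$-tuple $b$ disjoint from $a$, let $I_b$ indicate that all pairs in $ab$ that meet $b$ agree with $\Gamma$. Put $\tau=\mathbb EI_b$ and $\mu=\sum_b\tau=n^{\Delta+o(1)}$. For $c\in\mathbb Z_Q^{\mathcal F}$, define
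$$
Z_b=\begin{cases}I_b-\tau&c=0,\\ I_b\,\zeta^{\sum_Fc_FN_F(G,ab)}&c\ne0.\end{cases}
$$
Expand $\mathbb E|\sum_bZ_b|^{2s}$ as a sum over sequences $b_1,\dots,b_{2s}$.

Suppose first that some $b_j$ is disjoint from all the others. If $c=0$, the term vanishes by independence. If $c\ne0$, apply Lemma 8 with
$$
x=ab_j,\qquad W=a\cup b_1\cup\dots\cup b_{2s},\qquad U=\prod_uI_{b_u}.
$$
Take $P$ to be the exponent of the $j$th factor, with its sign, and $R$ the sum of the other signed exponents, omitting patterns with $c_F=0$. All patterns in $\mathcal F$ are new. So every monomial of $R$ contains an edge meeting some $b_u$ with $u\ne j$, as the lemma requires. The total contribution of these sequences is therefore $o(1)$.

In each remaining sequence, the intersection graph of the $2s$ tuples has no isolated vertex, so it has at most $s$ components. After reordering, at least $s$ tuples meet an earlier one. Let $E_b$ be the edge set of the placement of $\Gamma$ on $ab$. Since $|Z_b|\le\mathbf 1[E_b\subseteq E(G)]+p^{|E_b|}$, we have
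$$
\mathbb E\prod_j|Z_{b_j}|\le2^{2s}p^{|\bigcup_jE_{b_j}|}.
$$
Now (9) and (10), where $\gamma\le\Delta$, give
$$
\mathbb E\Bigl|\sum_bZ_b\Bigr|^{2s}\le n^{2s\Delta-s\gamma+o(1)}.
$$
By Markov's inequality, $|\sum_bZ_b|>\mu n^{-\gamma/4}$ has probability at most $n^{-s\gamma/2+o(1)}$. Take $s>2k/\gamma$ and a union bound over $a$ and $c$. By Fourier inversion on $\mathbb Z_Q^{\mathcal F}$, whp every $a$ has
$$
\bigl(Q^{-|\mathcal F|}+o(1)\bigr)\mu\tag{11}
$$
tuples $b$ with $I_b=1$ and the prescribed residues $\rho$.

**Step 2: almost all extensions of a closed tuple are closed.**

Suppose $a$ is $t$-closed, and $ab$ induces $\Gamma$ but is not $t$-closed. Choose an inclusion-minimal set $S$, disjoint from $ab$, with $|S|\le t$ and $\delta(S/ab)<0$. There is an edge between $S$ and $b$, since otherwise $\delta(S/a)<0$. This situation requires $\alpha>0$, so $\beta>0$.

Let $D$ be the graph induced on $ab\cup S$, with $a$ and $ab$ identified with $A$ and $B$. There are finitely many possibilities for $D$. We claim that
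$$
\nu:=\max_{A\subseteq C\subseteq V(D)}\delta_\beta(D/C)<\Delta.\tag{12}
$$
Indeed, by (2),
$$
\begin{aligned}
\delta_\beta(D/C)&=\delta_\beta(B/C)+\delta_\beta(S/B\cup C)\\
&\le\bigl[\Delta-\delta_\beta(B\cap C/A)\bigr]+\bigl[\delta_\beta(S/B)-\delta_\beta(S\cap C/B)\bigr].
\end{aligned}
$$
By safety and (8), the first bracket is at most $\Delta$, and is strictly smaller unless $B\cap C=A$. By minimality of $S$ and (8), the second is at most 0, and is negative unless $S\subseteq C$. The only remaining case is $C=A\cup S$. There the edge between $S$ and $B\setminus A$ gives $\delta_\beta(D/C)\le\Delta-\beta$. This proves (12).

Fix such a graph $D$. For an arbitrary $k$-tuple $a$, let $X_a$ count the present placements of $D$ at $a$. By (9), $\mathbb EX_a^s\le n^{s\nu+o(1)}$ for every fixed $s$. Markov's inequality with large $s$ shows that whp
$$
X_a\le n^{(\nu+\Delta)/2}=o(\mu)\qquad\text{for all }a.
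$$
Summing over $D$, whp every $t$-closed $a$ has only $o(\mu)$ extensions that induce $\Gamma$ and are not $t$-closed. Comparison with (11) completes the proof. ∎

## 5. Quantifier elimination

The arguments in this section are deterministic. The graphs $G$ and $G'$ may have different orders.

**Lemma 9 (safe step).** *For all $K,t,Q$ there are $L$ and a power $Q^*$ of $Q$ such that the following holds for $L$-good $G,G'$. Suppose that $ab$ is $t$-closed in $G$, is safe over $a$, and has length at most $K$. Suppose that $a'$ is $t$-closed in $G'$ and $(G,a)\equiv_{t,Q^*}(G',a')$. Then there is $b'$ such that $a'b'$ is $t$-closed and $(G,ab)\equiv_{t,Q}(G',a'b')$.*

*Proof.* Assume $b$ is nonempty, as otherwise there is nothing to prove. Choose $Q^*$ from Lemma 6 for all lengths up to $K$, and take $L\ge\max(K,t,Q^*)$.

Apply goodness of $G'$ with $\Gamma=G[ab]$, modulus $Q^*$, and $\rho_F=N_F(G,ab)$. This gives a $t$-closed tuple $a'b'$ whose new, primitive, safe counts with at most $t$ non-roots match those of $ab$ modulo $Q^*$. The unsafe counts with at most $t$ non-roots vanish on both sides by (7). Lemma 6(a) now applies. ∎

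Fix a prime $q$ for the rest of this section.

**Lemma 10 (rigid step).** *For all $K,t$ there are $T,L$ with the following property. Suppose that $G$ is $L$-sparse, $xu$ is rigid over $x$, $|xu|\le K$, and $(G,x)\equiv_{T,q}(G',x')$. Then there is $u'$ with $(G,xu)\equiv_{t,q}(G',x'u')$.*

*Proof.* Take $T\ge t$, which handles empty $u$. Otherwise, let $f$ be the indicator of the $\equiv_{t,q}$-class of $(G,xu)$. It is a statistic.

Let $F_0$ be the pattern $G[xu]$ with all vertices rooted. Then $f=fN_{F_0}$. By rigidity, none of the last $|u|$ roots is isolated in $F_0$. Expanding $fN_{F_0}$ by (5) therefore gives an expression for $f$ to which Lemma 5(a) applies. So every $\sigma_sf$ is a statistic.

Let $M$ be the number of tuples $w$ with $f(G,xw)=1$. Each such $xw$ is rigid over $x$. If $L\ge\Lambda(K,K)$, then Lemma 4(b,c) gives
$$
1\le M\le\Lambda(K,K)^K.
$$
For given $K,t$ there are thus finitely many possible statistics $\sigma_Mf$. Choose $T$ so that all of them are constant on $\equiv_{T,q}$-classes. Then
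$$
\sigma_Mf(G',x')=\sigma_Mf(G,x)=\binom MM=1.
$$
Hence $f(G',x'u')=1$ for some $u'$. ∎

**Proposition 11.** *For all $k,t$ there are $T,L$ such that the following holds for $L$-good $G,G'$ and $k$-tuples with $(G,x)\equiv_{T,q}(G',x')$. For every vertex $y\notin x$ there is $y'\notin x'$ with $(G,xy)\equiv_{t,q}(G',x'y')$.*

*Proof.* We take $L$ large enough for each lemma used below. Put $K=\Lambda(k+1,t)$, and choose a $t$-closed set $B\supseteq xy$ with $|B|\le K$.

Among the sets $A$ with $x\subseteq A\subseteq B$, choose one minimizing $\delta(A)$ and, subject to that, $|A|$. Then $A$ is rigid over $x$, and $B$ is safe over $A$. By Lemma 4(a), $A$ is $t$-closed. Enumerate $A$ as $a=xu$ and $B$ as $ab$.

Let $Q$ be a power of $q$ that exceeds both $2^{\Lambda(K,t)^2}$ and the modulus $Q^*$ given by Lemma 9 for $(K,t,q)$. Apply Lemma 10 with $Qt$ in place of $t$; this determines $T$. By (6), we obtain $a'=x'u'$ with
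$$
(G,a)\equiv_{t,Q}(G',a').\tag{13}
$$

We claim that $a'$ is $t$-closed. Otherwise, take an inclusion-minimal $S$ with $|S|\le t$ and $\delta(S/a')<0$. Then $a'\cup S$ is rigid over $a'$. Let $F$ be the pattern at $a'$ formed by the edges of $G'[a'\cup S]$ that meet $S$.

The vertex set of any copy of $F$ at $a'$, including the roots, is rigid over $a'$. By Lemma 4(b,c), all these copies lie in one set of at most $\Lambda(K,t)$ vertices. Hence $1\le N_F(G',a')<Q$. But $N_F(G,a)=0$ by (7). This contradicts (13) and proves the claim.

Lemma 9 now gives $b'$ with $(G,ab)\equiv_{t,q}(G',a'b')$. Let $y'$ be the entry corresponding to $y$, and pass to subtuples. ∎

**Proposition 12.** *Let $m$ be a power of $q$, let $r$ be a residue, and let $\varphi(x_1,\dots,x_k)\in\mathrm{FO}[\mathrm{Mod}_m]$. There are $L$ and a statistic $f$ such that $f(G,a)$ is the truth value of $\varphi(a)$ for every $k$-tuple $a$ in every $L$-good graph $G$ of order congruent to $r$ modulo $m$.*

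*Proof.* We use induction on the length of $\varphi$, increasing $L$ as needed. Atomic formulas are statistics, and statistics are closed under Boolean operations.

Suppose $\varphi$ is obtained by quantifying $y$ in $\psi(x,y)$. By induction, each formula $\psi(x,x_i)$ is represented by a statistic. Also, $\psi(x,y)$ for $y\notin x$ is represented by a statistic $g$. Choose $t$ so that $g$ is constant on $\equiv_{t,q}$-classes.

*Existential quantifier.* By Proposition 11, on $L$-good graphs the existence of $y\notin a$ with $g(G,ay)=1$ depends only on the $\equiv_{T,q}$-class of $(G,a)$. On these graphs it therefore agrees with a statistic. Take its disjunction with the formulas $\psi(x,x_i)$. Universal quantifiers are handled by negation.

*Modular quantifier.* Let $M$ count the vertices $y\notin a$ satisfying $\psi(a,y)$. By Lemma 5(b), the values $\binom Ms\bmod q=\sigma_sg(G,a)$ for $s<m$ are given by statistics. By Lucas's theorem they determine $M$ modulo $m$. Together with the values $\psi(a,a_i)$, they determine the truth of $\varphi(a)$. A function of finitely many statistics is a statistic. ∎

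**Theorem 3 follows from Propositions 7 and 12.**

## 6. Proof of Theorem 2

Fix a residue $r$. Throughout, $G$ and $G'$ are $L$-good graphs with orders congruent to $r$ modulo $m$, where $L$ is sufficiently large in terms of $\varphi,m,\alpha$.

Treat each maximal subformula of $\varphi$ that begins with a modular quantifier as a new atomic relation. Then $\varphi$ is a first-order sentence in the expanded language. Since $\varphi$ is unmixed, each new relation is definable in $\mathrm{FO}[\mathrm{Mod}_{m'}]$ for a prime power $m'\mid m$.

Apply Proposition 12 to each of these relations, under each identification of its variables. We obtain $t_0$ such that, whenever $(G,a)\equiv_{t_0,m}(G',a')$, the map $a\mapsto a'$ is a partial isomorphism of the expanded structures.

Play the Ehrenfeucht game on the expanded structures. Call a position *$(t,Q)$-secure* if there are $t$-closed tuples $c,c'$ with $(G,c)\equiv_{t,Q}(G',c')$ such that every pair of vertices played so far is a pair of corresponding entries of $c,c'$.

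**Claim.** For all $j,t,Q$ there are $t^+$ and a power $Q^+$ of $Q$ with the following property, for large $L$. From a $(t^+,Q^+)$-secure position after $j$ rounds, Duplicator can answer any move so as to reach a $(t,Q)$-secure position.

*Proof.* Put $K=\Lambda(j+1,t)$ and $t^+=\max(t,K)$. Let $Q^+$ be given by Lemma 9 for $(K,t,Q)$. By symmetry, suppose that Spoiler plays $y$ in $G$.

Choose a $t$-closed set $B$ of size at most $K$ containing $y$ and all earlier moves in $G$. Let $a$ be the subtuple of $c$ lying in $B$, let $a'$ be the corresponding subtuple of $c'$, and let $b$ enumerate $B\setminus c$.

For $S\subseteq b$, inequality (2) gives $\delta(S/a)\ge\delta(S/c)\ge0$. So $ab$ is safe over $a$, and $a$ is $t$-closed by Lemma 4(a).

For a set $S$ of at most $t$ vertices of $G'$, inequality (3) gives
$$
\delta(S/a')\ge\delta(S\cap c'/a')+\delta(S\setminus c'/c').
$$
The first term is nonnegative because $G[c]\cong G'[c']$ and $a$ is $t$-closed. The second is nonnegative because $c'$ is $t$-closed. Hence $a'$ is $t$-closed.

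Lemma 9 supplies $b'$. Duplicator plays the entry of $a'b'$ corresponding to $y$. The tuples $ab$ and $a'b'$ show that the new position is $(t,Q)$-secure. ∎

Apply the claim backwards from $(t_0,m)$, once for each round. We obtain $T$ and a power $Q$ of $m$ such that Duplicator wins if the initial position is $(T,Q)$-secure. Empty tuples are $T$-closed when $L\ge T$. By Ehrenfeucht's theorem,
$$
G\equiv_{T,Q}G'\quad\Longrightarrow\quad G\text{ and }G'\text{ agree on }\varphi.\tag{14}
$$

Take $Q^*$ from Lemma 6(b) for $T,Q$; it is a power of $m$. Let $\mathcal F_0$ be the set of safe primitive $0$-patterns on at most $T$ vertices, and put
$$
\xi(G)=\bigl(N_F(G)\bmod Q^*\bigr)_{F\in\mathcal F_0}.
$$
By (7), Lemma 6(b) and (14), there is a set $\mathcal A_r\subseteq\mathbb Z_{Q^*}^{\mathcal F_0}$ such that an $L$-good graph $G$ of order congruent to $r$ satisfies $\varphi$ exactly when $\xi(G)\in\mathcal A_r$.

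Choose one $L$ that serves all residues $r$, and choose $\varepsilon$ as in (8). For admissible $p$, the graph $G(n,p)$ is whp $L$-good by Proposition 7. Lemma 8, with $x=W=\emptyset$, $R=0$ and $U=1$, shows that every nontrivial Fourier coefficient of $\xi(G(n,p))$ tends to zero. So this vector is asymptotically uniform, as was first shown in [DKR]. Therefore (1) holds with
$$
\lambda_r=\frac{|\mathcal A_r|}{(Q^*)^{|\mathcal F_0|}}\in\mathbb Z[1/m].
$$
This proves Theorem 2, and hence Theorem 1. ∎

## 7. Remarks

**The dense elimination theorem fails in the sparse regime.** For constant $p$, Theorem 2.3 of [KK] says that each $\mathrm{FO}[\mathrm{Mod}_q]$ sentence is whp determined by the numbers, modulo $q$, of *injective homomorphisms* from finitely many connected graphs. This is false for $q=2$ and $p=n^{-\alpha}$ with irrational $\alpha\in(2/3,1)$.

In that range a triangle is rigid over each of its vertices. By Lemma 4, whp every vertex lies in a bounded number of triangles. On such graphs, "$x$ lies in an odd number of triangles" is first-order definable. The parity of the number of these vertices equals the parity of the number of triangles. But the number of injective homomorphisms from a triangle is always even. By the equidistribution above, the triangle parity is asymptotically uniform and independent of the residues of any fixed family of other connected counts. This is why Theorem 3 counts copies rather than homomorphisms.

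**Mixed moduli.** Theorem 2 does not cover modular quantifiers for different primes nested inside one another, as in unrestricted $\mathrm{FO}[\mathrm{Mod}_6]$. To my knowledge, that separate problem is open even for $p=1/2$.

## References

[BNS] L. Babai, N. Nisan, M. Szegedy, *Multiparty protocols and logspace-hard pseudorandom sequences*, Proc. 21st ACM STOC, 1989.

[BZ] M. Benedikt, M. Zhukovskii, *A logical approach to concentration*, arXiv:2602.17752 (2026).

[DKR] B. DeMarco, J. Kahn, A. Redlich, *Modular statistics for subgraph counts in sparse random graphs*, Electron. J. Combin. 22(1) (2015), P1.37; arXiv:1402.2264.

[KK] P. G. Kolaitis, S. Kopparty, *Random graphs and the parity quantifier*, J. ACM 60(5) (2013), Article 37; arXiv:0904.2436.

[SS] S. Shelah, J. Spencer, *Zero-one laws for sparse random graphs*, J. Amer. Math. Soc. 1 (1988), 97–115.

[Z] M. E. Zhukovskii, *Extension of zero-one $k$-law*, arXiv:1304.0900 (2013).
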